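\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic fractional Schr\"odinger operators]{Absolute continuity for periodic fractional and relativistic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic operators with nonlocal kinetic energy. For every non-integer $s>0$, every $m\geq0$ and every dimension, we show that $(m^2-\Delta)^s+Q$ has purely absolutely continuous spectrum. Here $Q$ is a periodic differential operator, subject only to form boundedness and G\aa rding's inequality. This includes relativistic crystals with Coulomb singularities of any subcritical charge, and mixed local and nonlocal operators with measurable coefficients. In dimensions two and higher, $f(-\Delta)+Q$ can have a flat band only if $f$ is meromorphic in the whole plane. We also prove absolute continuity for L\'evy-type operators of irrational order with measurable periodic kernels.
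\end{abstract}

\maketitle

\section{Introduction}

We consider periodic Schr\"odinger operators with kinetic energy $(m^2-\Delta)^s$, $s\notin\NN$. For $s=\frac12$ this is the relativistic energy studied, with Coulomb potentials, by Herbst \cite{He} and Lieb--Yau \cite{LY}. Spectral gaps of periodic perturbations of $(-\Delta)^s$ were studied by Parnovski--Sobolev \cite{PS}. The question addressed here is whether such operators can have flat bands, that is, whether their spectrum can fail to be absolutely continuous.

For $s=1$, absolute continuity was proved by Thomas \cite{Th}. It was extended to magnetic potentials by Sobolev \cite{So} and to potentials in $L^{d/2}_{\rm loc}$ by Shen \cite{Sh}; see Kuchment \cite{Ku} for a survey of the problem. Restrictions on the coefficients are necessary in that case, since Filonov \cite{Fi} found a periodic operator $-\operatorname{div}G\nabla$ with H\"older coefficients and an eigenvalue.

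Thomas's method inverts the Floquet operator at a large complex quasi-momentum. It applies without change to $(m^2-\Delta)^s+V$ with bounded $V$. Singular potentials and differential perturbations would require estimates which are delicate, or false, already for $s=1$, and we are not aware of earlier results for them when $s\notin\NN$. We prove the following:

\begin{itemize}
\item If $s\notin\NN$, the spectrum is absolutely continuous for all periodic differential perturbations satisfying the usual quadratic form conditions (Theorem \ref{t:frac}). No smoothness or smallness is needed.

\medskip

\item In particular, all flat bands of a scalar periodic elliptic operator, such as Filonov's, disappear when $\kappa(-\Delta)^s$ is added, for any $\kappa\neq0$ and $0<s<1$.

\medskip

\item For $d\geq2$ the same holds for kinetic energies $f(-\Delta)$ such that $f$ has no meromorphic continuation to $\CC$ (Theorem \ref{t:mero}).

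\medskip

\item For irrational $s$, the kernel of the fractional Laplacian can be multiplied by any symmetric periodic measurable function bounded above and below (Theorem \ref{t:levy}).
\end{itemize}

The proofs use no estimates at large quasi-momenta. A Grushin problem shows that a flat band makes one diagonal entry of the Floquet matrix a meromorphic function of the other entries. That entry has a singularity which the others do not share. The use of a branch point of the symbol as an obstruction is familiar from the anti-locality theorem of Segal--Goodman \cite{SG}.

The operators and the results are described in \S\ref{s:res}. In \S\ref{s:BF} we recall Bloch--Floquet theory in the form needed for rough coefficients. The Grushin problem is set up in \S\ref{s:gr}, and \S\ref{s:mon} gives its replacement for variable kernels. The theorems are proved in \S\ref{s:pr}.

\section{Nonlocal kinetic energy}
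\label{s:res}

Let $\Lambda\subset\RR^d$ be a lattice, $\Lambda^*$ its dual, and $D=-i\nabla$. We consider scalar operators
\begin{equation}
\label{eq:H}
H=f(-\Delta)+Q,\qquad Q=\sum_{\alpha,\beta}D^\alpha a_{\alpha\beta}D^\beta ,
\end{equation}
where the sum is finite, the $a_{\alpha\beta}$ are $\Lambda$-periodic distributions, and $Q$ is symmetric. The function $f$ is real on $(0,\infty)$ and holomorphic in a sector
$\Sigma=\{\lambda\neq0:|\arg\lambda|<\theta\}$, $0<\theta\leq\pi/2$.
We assume that for some $\sigma,c,C>0$ and all $u,v\in\mathscr S(\RR^d)$,
\begin{gather}
\label{eq:A1}
|f(\lambda)|\leq C(1+|\lambda|)^\sigma,\quad \lambda\in\Sigma,\\
\label{eq:A2}
|\langle a_{\alpha\beta}u,v\rangle|\leq C\|u\|_{H^{\sigma-|\beta|}}\|v\|_{H^{\sigma-|\alpha|}},\\
\label{eq:A3}
\langle Hu,u\rangle\geq c\|u\|_{H^\sigma}^2-C\|u\|_{L^2}^2 .
\end{gather}
The quadratic form of $H$ is then closed on $H^\sigma(\RR^d)$ and defines a self-adjoint operator on $L^2(\RR^d)$, also denoted by $H$.

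\begin{theo}
\label{t:frac}
Suppose that $d\geq1$, that
\[ f(\lambda)=\kappa(m^2+\lambda)^s,\qquad \kappa\in\RR\setminus\{0\},\quad m\geq0,\quad s\in(0,\infty)\setminus\NN, \]
and that \eqref{eq:A1}--\eqref{eq:A3} hold. Then the spectrum of $H$ is purely absolutely continuous.
\end{theo}

\noindent
{\bf Remarks.} 1. With $\sigma=s$, the theorem applies to $(m^2-\Delta)^s+V$ for every real periodic $V$ of relative form bound less than $1$. Examples are $V\in L^{d/2s}_{\rm loc}$ for $d>2s$, and delta potentials on smooth periodic hypersurfaces for $s>\frac12$.

\noindent
2. Let $X\subset\RR^3$ be a discrete periodic set of nuclei, and let $V$ be real and periodic with
\[ |V(x)|\leq \frac{Z}{\operatorname{dist}(x,X)}+C,\qquad Z<\frac2\pi . \]
Then $\sqrt{m^2-\Delta}+V$ has purely absolutely continuous spectrum. To check the hypotheses, take a smooth periodic partition $\sum\chi_j^2=1$ separating the nuclei, and apply Kato's inequality $|x|^{-1}\leq\frac\pi2|D|$ near each of them. The localization error has kernel $C\sum_j(\chi_j(x)-\chi_j(y))^2|x-y|^{-4}$, see \cite{LY}, and is bounded on $L^2$ by Schur's test. For attractive singularities with $Z>2/\pi$ the operator is not bounded below \cite{He}.

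\noindent
3. With $\sigma=1$, the theorem applies to
\[ (D-A)\cdot G(D-A)+V+\kappa(-\Delta)^s,\qquad 0<s<1,\quad\kappa\neq0, \]
for real, bounded, measurable and periodic $G$, $A$, $V$, with $G$ symmetric and uniformly positive. For $d\geq3$ the example in \cite{Fi} shows that neither $\kappa=0$ nor $s=1$ can be allowed.

\medskip

For $d\geq2$ this is a special case of a result about general symbols.

\begin{theo}
\label{t:mero}
Suppose that $d\geq2$ and that \eqref{eq:A1}--\eqref{eq:A3} hold. If $f$ does not continue to a meromorphic function on $\CC$, then the spectrum of $H$ is purely absolutely continuous.
\end{theo}

We next allow variable coefficients in the nonlocal part. Suppose that $a(x,y)=a(y,x)$ is measurable, $\Lambda$-periodic in each variable, and satisfies $0<a_-\leq a\leq a_+$. For $0<s<1$ and a real periodic $V\in L^\infty$, let $L$ be the operator defined by the form
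\begin{equation}
\label{eq:L}
\frac12\iint a(x,y)\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy+\int V|u|^2dx,\qquad u\in H^s(\RR^d).
\end{equation}
These L\'evy-type operators are the nonlocal counterparts of operators in divergence form; see Kassmann--Piatnitski--Zhizhina \cite{KPZ} for their homogenization.

\begin{theo}
\label{t:levy}
If $s$ is irrational, then the spectrum of $L$ is purely absolutely continuous.
\end{theo}

\noindent
{\bf Remark.} We do not know whether Theorem \ref{t:levy} holds for rational $s$. Our results also do not cover a magnetic potential placed under the root, as in $\sqrt{m^2+(D-A)^2}+V$.

\section{Review of Bloch--Floquet theory}
\label{s:BF}

\subsection{Floquet matrices}
We write $k^2=k\cdot k$ for $k\in\CC^d$, and put
\[ \mathcal R:=\RR^d\setminus\Lambda^*,\qquad h^t:=\Big\{(v_n)_{n\in\Lambda^*}:\sum(1+|n|^2)^t|v_n|^2<\infty\Big\}. \]
For $k\in\mathcal R$ and $n,n'\in\Lambda^*$ define
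\begin{equation}
\label{eq:Hk}
\begin{gathered}
H(k)_{nn'}:=f((k+n)^2)\delta_{nn'}+Q(k)_{nn'},\\
Q(k)_{nn'}:=\sum_{\alpha,\beta}(k+n)^\alpha\,\widehat a_{\alpha\beta}(n-n')\,(k+n')^\beta ,
\end{gathered}
\end{equation}
where $\widehat a_{\alpha\beta}(n)$ are the Fourier coefficients. Then
\begin{equation}
\label{eq:cov}
H(k+p)_{nn'}=H(k)_{n+p,n'+p},\qquad p\in\Lambda^* .
\end{equation}

Let $\mathcal Bu(k)=(\hat u(k+n))_n$, where $\hat u$ is the unitary Fourier transform. For $\hat u\in C_{\rm c}^\infty$,
\[ \langle Hu,u\rangle=\int_{\RR^d/\Lambda^*}\langle H(k)\mathcal Bu(k),\mathcal Bu(k)\rangle\,dk . \]
We apply \eqref{eq:A2} and \eqref{eq:A3} to functions with $\hat u(\xi)=\sum v_n\chi(\xi-n)$, where $v$ is finitely supported and $|\chi|^2$ concentrates at $k$. This shows that convolution with $\widehat a_{\alpha\beta}$ is bounded from $h^{\sigma-|\beta|}$ to $h^{|\alpha|-\sigma}$, and that
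\begin{equation}
\label{eq:gar}
\langle H(k)v,v\rangle\geq c'\|v\|^2_{h^\sigma}-C\|v\|^2_{h^0},
\end{equation}
uniformly for $k$ in bounded sets. Hence $H(k):h^\sigma\to h^{-\sigma}$ is bounded and defines a self-adjoint operator with compact resolvent. The map $\mathcal B$ identifies $H$ with the direct integral of these operators.

\subsection{Fredholm properties}
We use the following standard facts about analytic families of Fredholm operators of index $0$; see \cite[Chapter XI]{GGK} and \cite[Appendix C]{DZ}.

\begin{itemize}
\item[(F1)] The set of parameters at which the operator is not invertible is locally the zero set of an analytic function.
\item[(F2)] On a connected Riemann surface, the dimension of the kernel is constant outside a discrete set. If the family is invertible at one point, then its inverse is meromorphic.
\end{itemize}

Fix $E\in\RR$ and put $P(k):=H(k)-E$. For a finite set $S\subset\Lambda^*$, let $h^t_S$ consist of the sequences in $h^t$ which vanish on $S$. We denote by $P_S(k):h_S^\sigma\to h_S^{-\sigma}$ the matrix $P(k)$ without the rows and columns indexed by $S$.

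\begin{lemm}
\label{l:fred}
Let $W\subset\CC^d$ be open and bounded. There is $N$ such that $(k+n)^2\in\Sigma$ for $k\in W$ and $|n|>N$. If in $P_S(k)$ the terms $f((k+n)^2)$, $|n|\leq N$, are replaced by complex parameters, we obtain a family of Fredholm operators of index $0$, holomorphic in $k\in W$ and in those parameters.
\end{lemm}

\begin{proof}
We have $(k+n)^2=n^2+\mathcal O(|n|)$. This gives the first claim. With \eqref{eq:A1} and Cauchy's estimates it also gives
$f((k+n)^2)=f(n^2)+\mathcal O(|n|^{2\sigma-1})$.
The operator $Q(k)$ is a polynomial in $k$. Its nonconstant terms are compact from $h^\sigma$ to $h^{-\sigma}$, since each has lost a power of $n$ or of $n'$. The family is therefore holomorphic, and differs by compact operators from the compression of $H(k_0)+C$, where $k_0\in\mathcal R$ is fixed. That compression is invertible by \eqref{eq:gar}.
\end{proof}

\subsection{Flat bands}
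The next lemma is the usual reduction, see \cite{Ku}. We give the proof because $H(k)$ need not be analytic at $\Lambda^*$.

\begin{lemm}
\label{l:flat}
If $E$ is an eigenvalue of $H$, then $P(k)$ has a nontrivial kernel for every $k\in\mathcal R$. If $H$ has no eigenvalues, then its spectrum is purely absolutely continuous.
\end{lemm}

\begin{proof}
If $E$ is an eigenvalue, $P(k)$ has a kernel on a set of positive measure. By (F1) it has one on a whole component of $\mathcal R$. For $d\geq2$ the set $\mathcal R$ is connected, and for $d=1$ we use \eqref{eq:cov}.

Let $E_1(k)\leq E_2(k)\leq\cdots$ be the eigenvalues of $H(k)$. Locally in $\mathcal R$, a Riesz projection shows that $E_j$ is an eigenvalue of a real analytic Hermitian matrix. It is thus analytic outside the zero set of a nonzero analytic function. Up to a null set, $\mathcal R$ is then a countable union of balls on which $E_j$ is analytic. If $H$ has no eigenvalues, $E_j$ is constant on none of them. Hence $\nabla E_j\neq0$ almost everywhere, and preimages of null sets under $E_j$ are null. This is absolute continuity of the direct integral.
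\end{proof}

\section{Grushin problem}
\label{s:gr}

In this section we use a Grushin problem (see Sj\"ostrand--Zworski \cite{SZ}) to recover the symbol $f$ from a flat band.

\subsection{The effective Hamiltonian}
For $S\ni0$ define a column and a row,
\[ R_-(k):=(Q(k)_{n0})_{n\notin S}:\CC\to h_S^{-\sigma},\qquad R_+(k):=(Q(k)_{0n})_{n\notin S}:h_S^\sigma\to\CC . \]
Both are polynomials in $k$. Where $P_S(k)$ is invertible we put
\begin{equation}
\label{eq:G}
G(k):=E-Q(k)_{00}+R_+(k)P_S(k)^{-1}R_-(k).
\end{equation}
This expression involves $f((k+n)^2)$ only for $n\neq0$.

\begin{prop}
\label{p:gr}
Suppose that $E$ is an eigenvalue of $H$. Then there are a finite set $S\ni0$ and a component $\mathcal R_0$ of $\mathcal R$ such that $P_S(k)$ is invertible for some $k\in\mathcal R_0$, and
\begin{equation}
\label{eq:key}
f(k^2)=G(k)
\end{equation}
at every $k\in\mathcal R_0$ at which $P_S(k)$ is invertible.
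\end{prop}

\begin{proof}
Fix a component $\mathcal R_0$ and a point $k\in\mathcal R_0$. If $S$ contains all $n$ with $|n|\leq N$, then $\|v\|_{h^0}\leq N^{-\sigma}\|v\|_{h^\sigma}$ on $h_S^\sigma$. By \eqref{eq:gar}, $P_S(k)$ is invertible for large $N$.

We can therefore choose $S$ of least cardinality such that $P_S$ is invertible somewhere in $\mathcal R_0$. By Lemma \ref{l:flat}, $S$ is not empty. Take $p\in S$. In view of \eqref{eq:cov} we may replace $(S,\mathcal R_0)$ by $(S-p,\mathcal R_0+p)$, and so assume that $0\in S$.

Put $S'=S\setminus\{0\}$. By minimality, the operator
\[ P_{S'}(k)=\begin{pmatrix}P_S(k)&R_-(k)\\ R_+(k)&f(k^2)+Q(k)_{00}-E\end{pmatrix} \]
is not invertible for any $k\in\mathcal R_0$. Let $e_0$ be the basis vector with index $0$. When $P_S(k)$ is invertible, the Grushin problem
\[ \begin{pmatrix}P_{S'}(k)&e_0\\ e_0^*&0\end{pmatrix}:h_{S'}^\sigma\times\CC\to h_{S'}^{-\sigma}\times\CC \]
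is well posed. Solving it shows that the lower right entry of its inverse is $E_{-+}(k)=G(k)-f(k^2)$. By the Schur complement formula, $P_{S'}(k)$ is invertible if and only if $E_{-+}(k)\neq0$. This gives \eqref{eq:key}.
\end{proof}

\subsection{Meromorphic continuation}
We continue $G$ along a complex line through the origin.

\begin{prop}
\label{p:mer}
Let $S\ni0$ be finite and let $\omega\in\RR^d$, $w_0\in\RR$. Suppose that $w_0\omega\in\mathcal R$ and that $P_S(w_0\omega)$ is invertible. Let $U\subset\CC$ be a connected open neighbourhood of $w_0$ to which all the germs
\[ g_n(w):=f((w\omega+n)^2),\qquad n\in\Lambda^*\setminus\{0\}, \]
continue meromorphically. Then $w\mapsto G(w\omega)$ continues meromorphically to $U$.
\end{prop}

\begin{proof}
It is enough to consider a connected open set $U'\Subset U$ containing $w_0$. For large $|n|$ we have $(w\omega+n)^2\in\Sigma$ on $U'$, so the continuation of $g_n$ is given there by the original formula. The remaining $g_n$ have finitely many poles in $U'$. Choose a nonzero polynomial $q$ which cancels these poles and has $q(w_0)\neq0$.

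Let $M(w)$ multiply the finitely many corresponding rows by $q(w)$ and leave the other rows unchanged. By Lemma \ref{l:fred}, $M(w)P_S(w\omega)$ continues to a holomorphic family of Fredholm operators on $U'$. It is invertible at $w_0$. Hence $P_S^{-1}=(MP_S)^{-1}M$ is meromorphic by (F2), and so is \eqref{eq:G}.
\end{proof}

The following elementary lemma will show that, along an irrational line, the functions $g_n$ continue further than $f(w^2)$ does.

\begin{lemm}
\label{l:par}
If $k\in\CC^d$ and $z^2=k^2$, $z\in\CC$, then $|\Im z|\leq|\Im k|$. The inequality is strict if $\Re k$ and $\Im k$ are linearly independent.
\end{lemm}

\begin{proof}
Write $k=\xi+i\eta$. Then $2(\Im z)^2=|k^2|-|\xi|^2+|\eta|^2$, and
\[ |k^2|^2=(|\xi|^2-|\eta|^2)^2+4(\xi\cdot\eta)^2\leq(|\xi|^2+|\eta|^2)^2 . \]
Equality holds only when $\xi$ and $\eta$ are dependent.
\end{proof}

\section{Monodromy}
\label{s:mon}

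We now turn to the operator $L$ of \eqref{eq:L}. The singular part of its Floquet operator no longer has rank one, and we replace \eqref{eq:key} by a monodromy argument.

Let $\TT=\RR^d/\Lambda$ and $J(z)=|z|^{-d-2s}$. The operator $L$ is the direct integral of the operators $L(k):H^s(\TT)\to H^{-s}(\TT)$ given by
\begin{equation}
\label{eq:Lk}
\begin{gathered}
\langle L(k)v,v'\rangle=\frac12\int_\TT\int_{\RR^d}a(x,x+z)J(z)\,\delta_kv\;\delta_{-k}\overline{v'}\,dz\,dx+\langle Vv,v'\rangle,\\
\delta_kv(x,z):=v(x)-e^{ik\cdot z}v(x+z).
\end{gathered}
\end{equation}
For $n\in\Lambda^*$ define the compact self-adjoint operators
\[ A_nv(x):=\frac1{|\TT|}\int_\TT a(x,y)e^{in\cdot(x-y)}v(y)\,dy,\qquad \|A_n\|_{L^2\to L^2}\leq a_+ . \]

\begin{lemm}
\label{l:ewald}
We have
\[ L(k)=L_0(k)-\sum_{n\in\Lambda^*}\varphi((k+n)^2)A_n , \]
where $L_0$ is an entire family of Fredholm operators of index $0$. The function $\varphi$ satisfies $|\varphi(\lambda)|\leq Ce^{-\Re\lambda/4}$ for $\Re\lambda>0$, and $\varphi(\lambda)-c_0\lambda^s$ is entire for some real $c_0\neq0$.
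\end{lemm}

\begin{proof}
We use Ewald's splitting. In the formula
\[ J(z)=\frac1{\Gamma(\frac d2+s)}\int_0^\infty e^{-t|z|^2}t^{\frac d2+s-1}dt, \]
let $J_0$ be the contribution of $t>1$ and $J_1$ that of $t<1$.

Since $J_0\leq Ce^{-|z|^2/2}J$, the part of \eqref{eq:Lk} containing $J_0$ is entire in $k$. We have $\delta_kv-\delta_0v=(1-e^{ik\cdot z})v(x+z)$ and $\int J_0|1-e^{\pm ik\cdot z}|^2dz<\infty$. So this part differs from its value at $k=0$ by an operator which is compact from $H^s$ to $H^{-s}$. That value is coercive on $H^s$ after a constant is added.

The function $J_1$ is integrable. By the symmetry of $a$ and Poisson summation, it contributes a bounded potential independent of $k$, minus $\sum_n\varphi((k+n)^2)A_n$. Here $\varphi(\xi^2)=\int J_1(z)e^{i\xi\cdot z}dz$, so that with some $c_1>0$,
\[ \varphi(\lambda)=c_1\int_0^1e^{-\lambda/4t}t^{s-1}dt=c_1\Big(\frac\lambda4\Big)^s\int_{\lambda/4}^\infty e^{-r}r^{-s-1}dr . \]
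The first expression gives the bound on $\varphi$. The series for the incomplete gamma function gives the last claim, with $c_0=c_14^{-s}\Gamma(-s)$.
\end{proof}

In particular $L(k)$ is analytic in $\mathcal R$. Since $L(k+p)$ is unitarily equivalent to $L(k)$ for $p\in\Lambda^*$, Lemma \ref{l:flat} holds for $L$ with the same proof.

\begin{prop}
\label{p:mon}
Suppose that $s$ is irrational and that $E$ is an eigenvalue of $L$. Let $k_0\in\mathcal R$ and let $B$ be a finite linear combination of the $A_n$. Then $L(k_0)-E+B$ is not invertible.
\end{prop}

\begin{proof}
Choose a real unit vector $\omega$ with $\omega\cdot n\neq0$ for all $n\in\Lambda^*\setminus\{0\}$. If $d\geq2$, require also that $\omega$ is not parallel to any $k_0+n$. The zeros of $w\mapsto(k_0+n+w\omega)^2$ have real part $-\omega\cdot(k_0+n)$ and modulus $|k_0+n|$. They therefore form a discrete set $Y\not\ni0$, and different $n$ have different zeros. The zeros have multiplicity $\nu=1$ if $d\geq2$, and $\nu=2$ if $d=1$.

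By Lemma \ref{l:ewald}, $L(k_0+w\omega)-E$ continues to a holomorphic Fredholm family on the universal cover of $\CC\setminus Y$. It is not invertible for small real $w$. By (F2) it is nowhere invertible.

A loop winding once around one zero belonging to $n$, and around no other point of $Y$, multiplies $((k_0+n)^2)^s$ by $\zeta=e^{2\pi i\nu s}$. It leaves all other terms unchanged. Hence, for any finite $\Phi\subset\Lambda^*$, the operator
\[ L(k_0)-E-c_0\sum_{n\in\Phi}(t_n-1)|k_0+n|^{2s}A_n \]
is not invertible when each $t_n$ is a power of $\zeta$. As $s$ is irrational, these powers have an accumulation point. Applying (F2) to one $t_n$ at a time, we see that the operator is not invertible for any $(t_n)\in\CC^\Phi$.
\end{proof}

\section{Proofs of Theorems \ref{t:frac}, \ref{t:mero} and \ref{t:levy}}
\label{s:pr}

By Lemma \ref{l:flat}, in each case it is enough to exclude an eigenvalue $E$.

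\begin{proof}[Proof of Theorem \ref{t:mero}]
Suppose that $E$ is an eigenvalue, and take $S$ from Proposition \ref{p:gr}. Since $d\geq2$, we have $\mathcal R_0=\mathcal R$. The set where $P_S$ is invertible is open. It therefore contains a point $w_0\omega$, where $w_0>0$ and $\omega$ is a unit vector not parallel to any nonzero vector of $\Lambda^*$.

The even function $F(w):=f(w^2)$ is holomorphic in the double sector $\{w:w^2\in\Sigma\}$. We will show that it continues meromorphically to $\CC$.

For real $w$ and $n\neq0$ we have $(w\omega+n)^2>0$. On bounded sets of $w$, Lemma \ref{l:fred} takes care of all but finitely many $n$. Hence all $g_n$, $n\neq0$, are holomorphic in a common connected neighbourhood of $\RR$. By Proposition \ref{p:mer}, $G(w\omega)$ is meromorphic there. By \eqref{eq:key}, it equals $F(w)$ for all real $w$, of both signs, outside a discrete set. Thus $F$ continues meromorphically to a disc around $0$, and so to a strip $|\Im w|<R$ with $R>0$.

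Let $R$ be the supremum of such widths, and suppose that $R<\infty$. Since $F$ is even, $f$ is meromorphic in the parabolic region
\[ \Omega_R:=\{z^2:|\Im z|<R\}. \]
This continuation agrees with $f$ on the convex set $\Omega_R\cap\Sigma$. If $n\neq0$, then $\Re(w\omega+n)$ and $\omega$ are linearly independent. Lemma \ref{l:par} therefore gives
\[ (w\omega+n)^2\in\Omega_R\qquad\text{for } |\Im w|\leq R,\quad n\neq0 . \]
As before, it follows that all $g_n$, $n\neq0$, are meromorphic in a common connected neighbourhood of the \emph{closed} strip. Proposition \ref{p:mer} continues $F(w)=G(w\omega)$ to that neighbourhood.

The double sector contains all but a bounded part of the strip $|\Im w|\leq R+1$. By compactness, $F$ is then meromorphic in a strictly wider strip, which is a contradiction. So $F$ is an even meromorphic function on $\CC$. Hence $f$ continues meromorphically to $\CC$, contrary to the assumption.
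\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frac}]
The function $(m^2+\lambda)^s$ is not meromorphic at $-m^2$, so for $d\geq2$ we apply Theorem \ref{t:mero}. Let $d=1$. After rescaling, $\Lambda^*=\ZZ$. Suppose that $E$ is an eigenvalue.

Assume first that $m>0$ or that $2s\notin\NN$. Take $S$ and $\mathcal R_0$ from Proposition \ref{p:gr}, and $w_0\in\mathcal R_0$ at which $P_S$ is invertible. Join $w_0$ to $im$ by a simple arc which meets $\ZZ\pm im$ only at its endpoint. Let $U$ be a simply connected neighbourhood of the arc containing no other point of $\ZZ\pm im$. All $g_n$, $n\neq0$, continue holomorphically to $U$, so $G$ is meromorphic in $U$ by Proposition \ref{p:mer}. Along the arc, \eqref{eq:key} gives
\[ |G(w)|=|\kappa|\,|w^2+m^2|^s . \]
So $G$ vanishes at $im$ to order $s$ if $m>0$, and to order $2s$ if $m=0$. This order is not an integer, which is impossible.

It remains to consider $m=0$ with $2s$ an odd integer. For $j\in\ZZ$, the restriction of $P(k)$ to $(j,j+1)$ extends to an entire Fredholm family $P^j(k)$, symmetric for real $k$. It is obtained by replacing $|k+n|^{2s}$ with $(k+n)^{2s}$ for $n\geq-j$, and with $-(k+n)^{2s}$ for $n<-j$. Thus
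\begin{equation}
\label{eq:jump}
P^j(k)-P^{j-1}(k)=2\kappa(k-j)^{2s}\,e_{-j}e_{-j}^* .
\end{equation}
By (F2), \eqref{eq:cov} and Lemma \ref{l:flat}, we can fix $k\in\RR\setminus\ZZ$ such that the spaces $K_j:=\ker P^j(k)$, $j\in\ZZ$, all have the same positive dimension.

Suppose that some $u\in K_j$ has $u_{-j}\neq0$. For $v\in K_{j-1}$, symmetry gives $\langle(P^j-P^{j-1})v,u\rangle=0$. By \eqref{eq:jump}, $v_{-j}=0$, and hence $v\in K_j$. Then $K_{j-1}$ is a subspace of $K_j$ which does not contain $u$, contradicting the equality of dimensions.

Hence $u_{-j}=0$ for all $u\in K_j$, and \eqref{eq:jump} gives $K_j=K_{j-1}$. All the $K_j$ therefore coincide, and every coordinate vanishes on them. This contradicts $\dim K_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levy}]
Suppose that $E$ is an eigenvalue. Fix $k_0\in\mathcal R$ and let $K=\ker(L(k_0)-E)$, a space of finite dimension. Let
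\[ F_N(z)=\frac1{|\TT|}\sum_n\psi_ne^{in\cdot z} \]
be the Fej\'er kernel of $\TT$. It is even and nonnegative, and has integral $1$. For $B=\sum_n\psi_nA_n$, the symmetry of $a$ gives
\[ \begin{split} \langle Bv,v\rangle&=\iint_{\TT^2} a(x,y)F_N(x-y)\Big(|v(x)|^2-\tfrac12|v(x)-v(y)|^2\Big)dx\,dy\\
&\geq a_-\|v\|^2_{L^2}-\frac{a_+}2\iint_{\TT^2} F_N(x-y)|v(x)-v(y)|^2dx\,dy . \end{split} \]
The last integral tends to $0$ as $N\to\infty$, uniformly on the unit sphere of $K$. We fix $N$ such that $B$ is positive definite on $K$.

By Proposition \ref{p:mon}, for every $\varepsilon>0$ there is $v_\varepsilon$ with
\[ (L(k_0)-E+\varepsilon B)v_\varepsilon=0,\qquad\|v_\varepsilon\|_{L^2}=1 . \]
These functions are bounded in $H^s(\TT)$ as $\varepsilon\to0$. A subsequence therefore converges in $L^2$ to a unit vector $v\in K$. Pairing the equation with $v$ gives $\langle Bv_\varepsilon,v\rangle=0$. In the limit $\langle Bv,v\rangle=0$, which is a contradiction.
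\end{proof}

\end{document}
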